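\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Qb}{\overline{\mathbf Q}}
\newcommand{\pp}{\mathfrak p}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}\par\nobreak\medskip}
\newcommand{\stm}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\begin{center}
{\bf\Large Equivalence of polynomials\\[2pt] over finitely generated rings}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Let $R$ be a normal domain of characteristic $0$, finitely generated over $\Z$ or over $\Qb$. We give an algorithm that decides whether two polynomials from $R[x,y]$ are related by an $R$-automorphism of $R[x,y]$. This solves the automorphic equivalence problem for $\Z[x,y]$ and for $\Qb[z][x,y]$, with wild automorphisms allowed. For polynomials that cannot be written in terms of one coordinate over the field of fractions, normality is not needed. We also show that, over a suitable non-normal domain of the same kind, the problem is undecidable in any number $n\ge 3$ of variables, even for cubic polynomials.
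\end{abstract}

\head{1. Introduction}

Let $\Lambda$ be either $\Z$ or the field $\Qb$ of algebraic numbers. By an {\it affine domain} we mean a finitely generated $\Lambda$-algebra $R$ which is a domain of characteristic $0$. It is given by generators and relations, and its field of fractions is denoted by $K$. Two tuples $(p_1,\dots,p_r)$ and $(q_1,\dots,q_r)$ of polynomials from $R[x_1,\dots,x_n]$ are {\it equivalent} if some $R$-automorphism takes every $p_i$ to $q_i$. Our main result is the following

\stm{Theorem 1.1.} There is an algorithm which, given a normal affine domain $R$ and two tuples of polynomials from $R[x,y]$, decides whether they are equivalent.
\medskip

Over a field, this problem is well understood. Shpilrain and Yu \cite{SY} solved special cases by peak reduction. Wightwick \cite{W} (see also \cite{NW}) solved it over ${\bf C}$, and Makar-Limanov, Shpilrain and Yu \cite{MSY} over any constructive algebraically closed field. Over rings, there are algorithms for recognizing a {\it coordinate}, i.e., a polynomial equivalent to $x$: see \cite{DY} for a polynomial ring in one variable over a field, and \cite{BE} for finitely generated $\Q$-algebras. Edo \cite{E} gave equivalence criteria for polynomials of the form $ax+Q(y)$. Equivalence under {\it linear} substitutions over $\Z$ is decidable by the work of Grunewald and Segal \cite{GS}. For arbitrary polynomials and automorphisms, we know of no earlier algorithm even over $\Z$ or $\Qb[z]$. Taking a polynomial ring for $R$, we get

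\stm{Corollary 1.2.} One can decide whether two polynomials from $\Z[x,y]$ differ by an invertible polynomial change of variables over $\Z$. More generally, one can decide whether two polynomials from $\Lambda[x_1,\dots,x_n]$ are related by a $\Lambda$-automorphism that fixes $x_3,\dots,x_n$.
\medskip

Two features of the field case are lost here. First, automorphisms need not be products of elementary and linear ones. For instance, Corollary 1.2 allows Nagata's automorphism, which is wild by \cite{SU}. Second, the degrees of two equivalent polynomials do not bound the least degree of an automorphism between them. To see this, let $p=2^Nx+y+2y^2$. The automorphisms of $\Z[x,y]$ taking $x$ to $p$ are given by $y\to\pm2^{-N}(y-\varphi(p))$, where $\varphi\in\Z[T]$ and $\varphi(y+2y^2)\equiv y \pmod{2^N}$. Thus $\varphi\equiv\sum_k(-2)^kC_kT^{k+1}$, where $C_k$ are the Catalan numbers, and the least possible degree of $\varphi$ tends to infinity with $N$.

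Call a tuple {\it degenerate} if all its entries belong to $K[\ell]$ for one coordinate $\ell$ of $K[x,y]$. It is only for these tuples that we use normality:

\stm{Proposition 1.3.} There is an algorithm which, given any affine domain $R$ and two non-degenerate tuples from $R[x,y]$, decides whether they are equivalent.
\medskip

With one more variable, the answer changes.

\stm{Theorem 1.4.} For either choice of $\Lambda$, there is an affine domain $R$ and a computable sequence $f,f_1,f_2,\dots$ of cubic polynomials from $R[x_1,x_2,x_3]$ with the following properties:
\smallskip

\noindent{\bf (a)} all of them are linearly equivalent over $K$;
\smallskip

\noindent{\bf (b)} for every $n\ge3$, the set of those $k$ for which $f_k$ is equivalent to $f$ in $R[x_1,\dots,x_n]$ is not recursive.
\medskip

For $\Lambda=\Qb$, our ring $R$ is a subalgebra of $\Qb[s,t]$. It is not normal. We do not settle the case of three variables over a normal ring (in particular, over a field), nor that of degenerate tuples over a non-normal ring. We also make no claims about the running time of our algorithms.

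The method is as follows. In Section 2, we use peak reduction to list all automorphisms {\it over $K$} that take one non-degenerate tuple to another. They lie in finitely many cosets of a torus of dimension at most $1$. One then has to find out whether a coset has a point with coefficients in $R$. In Section 3, we turn this into a question about multiplicative relations between units. For degenerate tuples, the automorphisms over $K$ depend on an unknown polynomial, and the integrality conditions are non-linear. In Section 4, we replace them by finitely many linear systems, by viewing a Gauss valuation as a disc on a line. Theorem 1.4 is proved in Section 5. There, a degree reduction shows that the stabilizer of $f$ is generated by three involutions, and we make these involutions simulate a Collatz-type iteration.

Throughout, we use the standard algorithms for finitely generated $\Lambda$-algebras and modules over them: membership, kernels, intersections, elimination and primary decomposition \cite{AL,GTZ}, and normalization \cite{dJ}. In particular, in a normal affine domain we can list the primes $\pp$ of height one that contain a given non-zero element, and evaluate the corresponding valuations $v_\pp$.

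\head{2. Peak reduction over the field of fractions}

We start with a degree bound. A bound of this type follows from Wightwick's theorem (see \cite[Section 1]{NW}). We include a short proof, which is a version of the peak reduction used in \cite{SY,W}.

\stm{Lemma 2.1.} Let $E$ be a field, and suppose $F\in E[x,y]$ is not a polynomial in a coordinate. Let $\alpha$ be an automorphism of $E[x,y]$, and let $N=\max(\deg F,\deg\alpha(F))$. Then $\alpha(x)$ and $\alpha(y)$ have degree at most $(2N)^{6N}$.

\stm{Proof.} By the theorem of Jung and van der Kulk, in the normal form of \cite{FM}, there are polynomials $u_0,\dots,u_{k+1}$ such that
$$u_{i+1}=u_{i-1}+P_i(u_i),\qquad d_i=\deg P_i\ge2\qquad(1\le i\le k),$$
and the pairs $(u_0,u_1)$ and $(u_k,u_{k+1})$ differ from $(x,y)$ and $(\alpha(x),\alpha(y))$, respectively, by affine transformations. Put $G=\alpha(F)$. The algebra $E[x,y]$ is a one-variable polynomial ring over $E[u_i]$; let $n_i$ be the degree of $G$ in this ring. Then $n_i\ge1$ by the hypothesis, and $n_0,n_1,n_k,n_{k+1}\le N$.

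Fix $i$ with $1\le i\le k$. Give $X=u_i$ weight $1$ and $Y=u_{i-1}$ weight $d_i$. The weighted degree $W$ of $G$ is at least $d_in_i$. Let $c$ be the leading coefficient of $P_i$, and let $r$ and $r'$ be the multiplicities of $Y$ and $Y+cX^{d_i}$ in the weighted leading form of $G$. Then $r+r'\le n_i$. The monomial $X^{W-d_ir}Y^r$ occurs in $G$, so $n_{i-1}\ge W-d_ir$. Using the variables $u_i,u_{i+1}$, we similarly get $n_{i+1}\ge W-d_ir'$. Hence
\begin{equation}
n_{i-1}+n_{i+1}\ \ge\ 2W-d_i(r+r')\ \ge\ d_in_i\ \ge\ 2n_i.
\end{equation}
Thus the sequence $n_i$ is convex, so that $n_i\le N$ and $d_i\le2N$ for all $i$.

Call $i$ {\it flat} if equality holds throughout (1). In that case $r+r'=n_i$, $n_{i-1}=W-d_ir$, and $n_{i+1}=W-d_ir'$. Also $W=d_in_i$, so the leading coefficient of $G$ over $E[u_i]$ is a constant. If $i-1$ is flat as well, then the coefficient of $X^{n_{i-1}}$ in $G$ is a constant, whence $r=0$. Likewise, if $i+1$ is flat as well, then $r'=0$. Since $n_i\ge1$, three consecutive indices cannot all be flat.

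The differences $n_{i+1}-n_i$ lie between $1-N$ and $N-1$, and they increase at every non-flat index. There are therefore at most $2N-2$ such indices, and $k<6N$. Finally, $\deg u_{i+1}\le d_1\cdots d_i$. $\Box$
\medskip

If a vector space or an algebra is $\Z$-graded, we write $h(u)$ for the operator that multiplies the elements of degree $j$ by $u^j$.

\stm{Proposition 2.2.} One can decide whether a tuple $p$ from $K[x,y]$ is degenerate. If it is not, and $q$ is another tuple, then one can compute a finite extension $L$ of $K$, a (possibly trivial) $\Z$-grading of the $L$-algebra $L[x,y]$, and automorphisms $\alpha_1,\dots,\alpha_e$ of this algebra $(e\ge0)$, such that the $L$-automorphisms taking $p$ to $q$ are exactly the $\alpha_ih(u)$, $u\in L^*$.

\stm{Proof.} Let $F$ be the product of the non-zero entries of $p$. We may assume that $F$ is not constant. If $\ell$ is a coordinate, then all factors of a non-zero polynomial in $\ell$ are polynomials in $\ell$. So $p$ is degenerate if and only if $F$ is.

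By Rentschler's theorem \cite{R}, in characteristic $0$ the kernel of a non-zero locally nilpotent derivation of a two-variable polynomial algebra over a field is generated by a coordinate. Hence $F$ is degenerate if and only if $F_x\partial_y-F_y\partial_x$ is locally nilpotent, and this property is unchanged if we pass to the algebraic closure $\overline K$. If $F\in\overline K[\ell]$, then, by the theorem of Jung and van der Kulk, $\ell$ is a component of an automorphism which, as well as its inverse, has degree at most $\deg F$. Thus degeneracy can be tested by elimination.

Suppose $p$ is non-degenerate. By Lemma 2.1, its stabilizer $H$ in the group ${\rm Aut}\,\overline K[x,y]$ is a linear algebraic group. By Rentschler's theorem, $H$ does not contain the additive group, so the identity component $H^\circ$ is a torus. This torus acts faithfully on the plane and has a non-constant invariant, so $\dim H^\circ\le1$.

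The automorphisms taking $p$ to $q$ form either the empty set or a coset $\alpha H$, and Lemma 2.1 gives explicit equations for this set. Choose a point $\alpha_i$ on each of its components. If $\dim H=1$, find by enumeration an injective homomorphism of the multiplicative group into $H$. It is an isomorphism onto $H^\circ$, and it defines the grading. It remains to take a field $L$ over which all of this is defined. $\Box$

\head{3. Units and orbits of a torus}

We shall need the following result of Noskov \cite{N}; see also \cite{BCR}.

\stm{Lemma 3.1.} Given a finitely generated commutative $\Lambda$-algebra and units $w_1,\dots,w_k$ in it, one can compute the lattice of all $n\in\Z^k$ such that $w^n=w_1^{n_1}\cdots w_k^{n_k}$ equals $1$.
\medskip

Noskov's statement is for $\Lambda=\Z$. For $\Lambda=\Qb$, first descend to a number field. Then pass to a finitely generated subring containing the $w_i^{\pm1}$, by clearing denominators in a presentation and factoring out the additive torsion.

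We have no reference for the next auxiliary fact (cf.\ the remarks on unit groups in \cite{EG,KW}), so we prove it.

\stm{Lemma 3.2.} Let $B$ be a normal affine domain. One can compute a finitely generated group $W$ such that $B^*=\Lambda^*W$. One can also decide whether a given divisor on ${\rm Spec}\,B$ is principal, and if so, find an element with this divisor.

\stm{Proof.} Let $k$ be the field of algebraic numbers contained in the field of fractions of $B$. Take a non-zero $b\in B$ that lies in all primes occurring in the given divisor, and such that $U={\rm Spec}\,(B[1/b]\otimes\Q)$ is smooth over $k$. A smooth projective $k$-variety $X\supseteq U$ exists by Hironaka's theorem, and can be found by enumeration. Let $\Z^s$ be the group of divisors supported on $X\setminus U$. We first compute the subgroup $P$ of principal divisors in $\Z^s$.

Membership in $P$ is decidable, since $D\in P$ if and only if both $D$ and $-D$ have non-zero global sections. Enumerate $P$. At each stage, let $P_0$ be the lattice spanned by the elements found so far, $P_1$ its saturation in $\Z^s$, and $P_2$ a direct complement to $P_1$. In parallel for all stages, search for finitely many morphisms $C_i\to X_{\Qb}$ from smooth projective curves such that
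\begin{equation}
P_2\longrightarrow{\textstyle\prod_i}\,{\rm Pic}(C_i)\quad\mbox{is injective.}
\end{equation}
If (2) holds, this can be verified in finite time. Indeed, it means that the sum of the N\'eron--Tate heights is positive definite on the sublattice of $P_2$ where all degrees vanish, and these heights can be computed to any precision (see \cite{BHM}).

The search succeeds. Indeed, $P_0=P$ at some stage, and then $P_2$ embeds in ${\rm Pic}(X_{\Qb})$. Finitely many curves detect numerical triviality; a numerically trivial class has a multiple in ${\rm Pic}^0$; and the restriction of ${\rm Pic}^0$ to a smooth curve cut out by hyperplanes has finite kernel by the Lefschetz theorem. Conversely, (2) implies $P\cap P_2=0$, so that $P_0\subseteq P\subseteq P_1$. Since $P_1/P_0$ is finite, we can then find $P$.

Let $g_1,\dots,g_r$ be functions whose divisors form a basis of $P$. Together with $k^*$, they generate the group of units on $U$. If $\Lambda=\Z$, multiply $b$ by a positive integer $N$ so that $B[1/b]$ contains all $g_i^{\pm1}$ and is finite over a polynomial ring over $\Z[1/N]$. Then $k\cap B[1/b]$ is the integral closure of $\Z[1/N]$ in the number field $k$, and its unit group is computable \cite{Le}. In either case, we now know $B[1/b]^*$. Prescribing the valuations of such a unit at the primes of height one containing $b$ gives a system of linear equations over $\Z$. This proves both claims. $\Box$
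\medskip

The idea of the next proof is Grothendieck's factorization of a finite epimorphism of schemes into effective ones \cite{G}.

\stm{Lemma 3.3.} Let $\cO\subseteq\cA$ be finitely generated commutative $\Lambda$-algebras, with $\cA$ finite over $\cO$, and let $w_1,\dots,w_k\in\cA^*$. Then $Z=\{n\in\Z^k: w^n\in\cO\}$ is a lattice, and one can compute it.

\stm{Proof.} By integrality, $\cO\cap\cA^*=\cO^*$, so $Z$ is a lattice. Put $Z_0=\Z^k$, and define successively
$$\cA_i=\cO[w^n:n\in Z_i],\qquad Z_{i+1}=\{n\in Z_i:\ w^n\otimes w^{-n}=1\ \mbox{ in }\cA_i\otimes_\cO\cA_i\}.$$
These are computable by Lemma 3.1. Every $Z_i$ contains $Z$, and $Z_i=Z$ as soon as $\cA_i=\cO$.

Suppose this never happens. The supports of the $\cO$-modules $\cA_i/\cO$ decrease, so they stabilize at a non-empty closed set. Let $\mathfrak q$ be a minimal prime of this set. For large $i$, the modules $(\cA_i/\cO)_{\mathfrak q}$ have finite length. Hence $(\cA_{i+1})_{\mathfrak q}=(\cA_i)_{\mathfrak q}$ for some such $i$; call this ring $C$. By construction, $c\otimes1=1\otimes c$ in $C\otimes_{\cO_{\mathfrak q}}C$ for all $c\in C$. Therefore, $C/\mathfrak qC$ is spanned by $1$ over the residue field. By Nakayama's lemma, $C=\cO_{\mathfrak q}$, contrary to the choice of $\mathfrak q$. $\Box$

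\stm{Proposition 3.4.} Let $R$ be an affine domain, $L$ a finite extension of $K$, and $V=\bigoplus_jV_j$ a finite-dimensional graded $L$-space. Given finitely generated $R$-submodules $M,M'\subseteq V$, one can decide whether $h(u)M=M'$ for some $u\in L^*$.

\stm{Proof.} If $M\subseteq V_0$, we just compare $M$ and $M'$. Otherwise, we proceed in four steps.
\smallskip

\noindent{\bf (a)} Let $B$ be the integral closure of $R$ in $L$. Choose $j\ne0$ and a linear form $\lambda$ on $V$ that vanishes on all $V_i$ with $i\ne j$, but not on $M$. A solution must satisfy $u^j\lambda(M)=\lambda(M')$, which determines the divisor of $u$ on ${\rm Spec}\,B$. By Lemma 3.2, we either find that there is no solution, or find an element $u_0$ with this divisor. After replacing $M$ by $h(u_0)M$, we only have to consider $u\in B^*=\Lambda^*W$.
\smallskip

\noindent{\bf (b)} Let $\cA=\prod_jB$, with one factor acting on each non-zero $V_j$. This is a finite $R$-algebra, and $h(u)\in\cA^*$ for $u\in B^*$. Compute the subring $\cO=\{a\in\cA: aM\subseteq M\}$ and the $\cO$-modules
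$$I=\{a\in\cA:aM\subseteq M'\},\qquad J=\{a\in\cA:aM'\subseteq M\}.$$
Clearly $IJ\subseteq\cO$. If there is a solution, then $1\in IJ$. So we may assume that $1=\sum_\nu r_\nu$, where $r_\nu=\eta_\nu\xi_\nu$, $\eta_\nu\in I$, $\xi_\nu\in J$. We claim that, for $a\in\cA^*$,
\begin{equation}
aM=M'\iff a\xi_\nu\in\cO[1/r_\nu]\ \mbox{ in }\cA[1/r_\nu]\ \mbox{ for all }\nu.
\end{equation}
If $aM=M'$, then even $a\xi_\nu\in\cO$. Conversely, assume the right-hand side. The element $a\xi_\nu$ is a unit of $\cA[1/r_\nu]$, and hence of $\cO[1/r_\nu]$. It follows that $ar_\nu^N\in I$ and $a^{-1}r_\nu^N\in J$ for large $N$. The $r_\nu^N$ generate the unit ideal of $\cO$, so $a\in I$ and $a^{-1}\in J$. This proves (3).
\smallskip

\noindent{\bf (c)} Next, we confine $u$ to a known finitely generated subgroup of $B^*$. There is nothing to do for $\Lambda=\Z$, so let $\Lambda=\Qb$. Write $u=cw$ with $c\in\Qb^*$, $w\in W$. Let $\mathfrak a_j$ be the kernel of the $j$th projection $\cO\to B$. If the $\mathfrak a_j$ are pairwise comaximal, then $\cO$ contains the idempotents of $\cA$. Then $h(c)M=M$ for every $c$, and we may take $c=1$.

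Otherwise, for some $i\ne j$, there is a $\Qb$-homomorphism $\cO\to\Qb$ that kills $\mathfrak a_i+\mathfrak a_j$. Extend it along the $i$th and $j$th projections to homomorphisms $\chi,\chi':B\to\Qb$. Choose $r_\nu$ outside its kernel, and let $\xi,\xi'$ be the $i$th and $j$th components of $\xi_\nu$. Then $\chi(\xi)\chi'(\xi')\ne0$. For a solution $u$, we have $h(u)\xi_\nu\in\cO$, whence
$$c^i\chi(w)^i\chi(\xi)=c^j\chi'(w)^j\chi'(\xi').$$
Thus $c^{i-j}$, and therefore also $c$, lies in a computable finitely generated group.
\smallskip

\noindent{\bf (d)} Let $w_1,\dots,w_k$ generate the group obtained in (c). Apply Lemma 3.3 to the rings $\prod_\nu\cO[1/r_\nu]\subseteq\prod_\nu\cA[1/r_\nu]$ and the units $(\xi_\nu)_\nu,h(w_1),\dots,h(w_k)$. By (3), there is a solution if and only if the resulting lattice contains a vector with first coordinate $1$. $\Box$

\head{4. Proofs of Proposition 1.3 and Theorem 1.1}

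\noindent{\bf Proof of Proposition 1.3.} Put $A=R[x,y]$, and apply Proposition 2.2. For each $i$, we have to decide whether $\alpha_ih(u)$ maps $A$ onto itself for some $u\in L^*$. In other words, we ask whether $h(u)A=A'$, where $A'=\alpha_i^{-1}(A)$.

Let $V$ be the $L$-span of the homogeneous components of $x$, $y$, $\alpha_i^{-1}(x)$ and $\alpha_i^{-1}(y)$. The $R$-modules $M=V\cap A$ and $M'=V\cap A'$ are finitely generated and computable, since only polynomials of bounded degree are involved. They generate the $R$-algebras $A$ and $A'$, and $V$ is invariant under $h(u)$. Hence $h(u)A=A'$ if and only if $h(u)M=M'$, and Proposition 3.4 applies. $\Box$
\medskip

For degenerate tuples, we need a standard description of certain valuations (cf.\ \cite{APZ}). Let $E$ be an algebraically closed field with a valuation $v$ whose value group is $\Q$. For $\theta\in E$ and $\rho\in\Q$, the valuation of the disc with center $\theta$ and radius $\rho$ is
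$$w_{\theta,\rho}\Big(\sum_ic_i(Y-\theta)^i\Big)=\min_i\,(v(c_i)+i\rho).$$
Note that $w_{\theta,\rho}=w_{\theta',\rho'}$ if and only if $\rho=\rho'$ and $v(\theta-\theta')\ge\rho$.

\stm{Lemma 4.1.} Let $w$ be a $\Q$-valued extension of $v$ to $E(Y)$. Suppose $z\in E[Y]$ has $w(z)=0$, and its residue is transcendental over the residue field of $E$. Then $w=w_{\theta,\rho}$ for some root $\theta$ of $z$. If $z=\sum_{i\ge1}c_i(Y-\theta)^i$, then $\rho=\max_i(-v(c_i)/i)$.

\stm{Proof.} Choose a root $\theta$ for which $\rho=w(Y-\theta)$ is maximal. Put $t=(Y-\theta)/b$, where $b\in E$ and $v(b)=\rho$. Let $\theta'$ be any root. If $v(\theta-\theta')<\rho$, then $(Y-\theta')/(\theta-\theta')$ has residue $1$. Otherwise, $(Y-\theta')/b$ has value $0$ by maximality, and its residue is $\bar t$ plus a constant. So the residue of $z$ is a polynomial in $\bar t$. Hence $\bar t$ is transcendental, which means that $w=w_{\theta,\rho}$. The formula for $\rho$ expresses the condition $w(z)=0$. $\Box$

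\stm{Proof of Theorem 1.1.} Degeneracy is decidable and is preserved by equivalence. By Proposition 1.3, we may therefore assume that both tuples are degenerate and, of course, non-constant. Find by enumeration coordinates $\ell,\ell'$ of $K[x,y]$, with $\ell(0,0)=0$, such that $p_i=P_i(\ell)$ and $q_i=Q_i(\ell')$.
\smallskip

\noindent{\bf (a)} {\it The automorphisms over $K$.} The subalgebra $K[\ell]$ is algebraically closed in $K[x,y]$. So an automorphism taking $p$ to $q$ maps $K[\ell]$ onto $K[\ell']$. It sends $\ell$ to $c_1\ell'+c_0$, where $P_i(c_1T+c_0)=Q_i(T)$ for all $i$. There are finitely many such pairs $(c_0,c_1)$, and we treat them separately. After renaming $\ell'$, the question is whether some automorphism of $R[x,y]$ takes $\ell$ to $\ell'$.

Complete $\ell$ and $\ell'$ to coordinate systems $(\ell,m)$ and $(\ell',m')$ of $K[x,y]$ with Jacobian $1$. The $K$-automorphisms taking $\ell$ to $\ell'$ are
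$$\alpha_{u,\varphi}:\ \ell\to\ell',\quad m\to um'+\varphi(\ell')\qquad(u\in K^*,\ \varphi\in K[T]).$$
The Jacobian of $\alpha_{u,\varphi}$ is $u$, so from now on $u\in R^*$.

Let $\pp$ be a prime of height one in $R$. The Gauss valuation on $K[x,y]$ assigns to a polynomial the least value of $v_\pp$ on its coefficients. Identifying $(T,Y)$ with $(\ell,m)$ and with $(\ell',m')$, we get two valuations $w$ and $w'$ on $K[T,Y]$. Since $R=\bigcap R_\pp$, the map $\alpha_{u,\varphi}$ is an automorphism of $R[x,y]$ if and only if, for every $\pp$,
\begin{equation}
w'\big(G(T,uY+\varphi(T))\big)=w\big(G(T,Y)\big)\quad\mbox{for all }G\in K[T,Y].
\end{equation}
Choose a non-zero $a\in R$ such that both $(\ell,m)$ and $(\ell',m')$ are coordinate systems of $R[1/a][x,y]$. Let $\Sigma$ be the finite set of those $\pp$ that contain $a$. The conditions (4) for all $\pp\notin\Sigma$ say exactly that $\varphi\in R[1/a][T]$.
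\smallskip

\noindent{\bf (b)} {\it Making the conditions linear.} Fix $\pp\in\Sigma$. Let $\pi$ be a uniformizer and $\kappa$ the residue field of $R_\pp$, and put $e=w(T)$. Since $\ell$ has no constant term, $\pi^{-e}\ell$ has non-constant reduction in $\kappa[x,y]$. Hence
\begin{equation}
w\Big(\sum_nc_nT^n\Big)=\min_n\,(v_\pp(c_n)+ne).
\end{equation}
Condition (4) requires $w'=w$ on $K[T]$. This means that $\pi^{-e}\ell'$ lies in $R_\pp[x,y]$ and has non-constant reduction. If this fails, there is no solution. Otherwise, let $v$ be the common valuation on $F=K(T)$, and fix an extension of $v$ to $\overline F$.

Each of $w,w'$ has an extension to $\overline F(Y)$ that induces $v$ on $\overline F$, because all extensions of $v$ to $\overline F$ are conjugate. The residue field of $F$ has transcendence degree $1$ over $\kappa$, so the residue of $x$ or of $y$ is transcendental over it. Lemma 4.1 now gives a finite list $\mathcal D$ of pairs $(\theta,\rho)$ such that every such extension of $w$ is one of the $w_{\theta,\rho}$. Here $\theta$ runs over the roots of $x$ and $y$, written as polynomials in $Y$ over $F$. Similarly, we get a list $\mathcal D'$ for $w'$. These lists are computable: we only need $v$ on a finite extension of $F$, where it is given by a prime of height one in the integral closure of the polynomial ring $R[\pi^{-e}T]$.

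Call a triple $(\theta,\theta',\rho)$ a {\it candidate} at $\pp$ if $(\theta,\rho)\in\mathcal D$ and $(\theta',\rho)\in\mathcal D'$. Call it {\it good} if $w_{\theta,\rho}$ extends $w$ and $w_{\theta',\rho}$ extends $w'$. Since $v(u)=0$, we have $w_{\theta',\rho}(G(uY+\varphi))=w_{u\theta'+\varphi,\,\rho}(G)$ for $G\in\overline F[Y]$. Therefore, (4) holds at $\pp$ if and only if some good candidate satisfies
\begin{equation}
v(u\theta'+\varphi-\theta)\ge\rho.
\end{equation}

Now choose one candidate at each $\pp\in\Sigma$. We show below how to decide whether the resulting system of inequalities (6) has a solution with $u\in R^*$, $\varphi\in R[1/a][T]$. This is enough. Indeed, for each solvable system we find one solution by enumeration, and check whether $\alpha_{u,\varphi}$ is an automorphism of $R[x,y]$. If the required automorphism exists, then some system made of good candidates is solvable, and {\it every} solution of that system passes the check.
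\smallskip

\noindent{\bf (c)} {\it Bounding the degree of $\varphi$.} Fix $\pp\in\Sigma$ again, and let $F^\circ$ be the valuation ring of $v$ in $F$. The set
$$\mathcal N=\{(s,u,\varphi)\in F^\circ\times F^\circ\times F:\ v(u\theta'+\varphi-s\theta)\ge\rho\}$$
is a free $F^\circ$-module of rank $3$. Its basis can be computed in the integral closure mentioned in (b). The projection of $\mathcal N$ to the first two coordinates has image $\mathcal N_0$ of rank $2$, and its kernel is given by $v(\varphi)\ge\rho_0$, where $\rho_0=\lceil\rho\rceil$. Split this projection and clear denominators. We obtain $C,G_0,G_1\in K[T]$, with $v(C)=0$, such that for $u\in R$ the inequality (6) is equivalent to
\begin{equation}
(1,u)\in\mathcal N_0,\qquad v(C\varphi-G_0-uG_1)\ge\rho_0.
\end{equation}
In particular, $v(\varphi)\ge\sigma$, where $\sigma=\min(\rho_0,v(G_0),v(G_1))$.

We claim that every term of $\varphi$ whose degree exceeds
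$$d_\pp=\max(0,\deg G_0,\deg G_1)+(\rho_0-\sigma)\deg C$$
has value at least $\rho_0$. Indeed, suppose that $v(C\varphi-G)\ge\rho_0$, $\deg G\le g$, and $v(\varphi)\ge\sigma$, where $\sigma<\rho_0$. Multiply by $\pi^{-\sigma}$ and reduce modulo $\pi$. Since $C$ has non-zero reduction, (5) shows that the terms of $\varphi$ of degree greater than $g$ have value at least $\sigma+1$. Let $\varphi_0$ be the sum of the other terms. Then $\varphi-\varphi_0$ satisfies the same assumptions, with $G-C\varphi_0$, $g+\deg C$ and $\sigma+1$ in place of $G$, $g$ and $\sigma$. The claim follows after $\rho_0-\sigma$ steps.

Take an integer $d\ge0$ with $d\ge d_\pp$ for all $\pp\in\Sigma$. If we delete from a solution $\varphi$ all terms of degree greater than $d$, we get another solution. Moreover, the bounds $v(\varphi)\ge\sigma$ and (5) give an $N$ such that the truncated polynomial lies in $a^{-N}R[T]$.
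\smallskip

\noindent{\bf (d)} {\it Solving the system.} The unknowns are now $u$ and the $d+1$ coefficients of $a^N\varphi$, all in $R$. By (5), after clearing denominators, the conditions (7) say that finitely many inhomogeneous linear forms in these unknowns belong to given symbolic powers of the primes $\pp\in\Sigma$. Hence the set of possible $u\in R$ is either empty or a computable coset $u_0+\mathfrak a$ of an ideal.

It remains to decide whether this coset contains a unit. We may assume $\mathfrak a\ne R$. The question is whether $u_0$ is a unit of $R/\mathfrak a$ lying in the image of $R^*=\Lambda^*W$. For $\Lambda=\Z$, this is decided by Lemmas 3.1 and 3.2. For $\Lambda=\Qb$, rescale $u_0$ and the generators of $W$ so that they take the value $1$ at some fixed point of ${\rm Spec}\,R/\mathfrak a$. The constant factor must then be $1$, and the same lemmas apply. $\Box$

\head{5. Cubic polynomials in three variables}

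We use the following theorem of Conway \cite{C} (see also \cite{La}). For every partial recursive function $\psi$, there are $m\ge1$ and positive rational numbers $a_0,\dots,a_{m-1}$ with the following properties. The function $\Phi$ given by $\Phi(n)=a_in$ for $n\equiv i\pmod m$ takes integers to integers. The sequence $\Phi(2^k),\Phi^2(2^k),\dots$ contains a power of $2$ if and only if $\psi(k)$ is defined, and the first such power is then $2^{\psi(k)}$.

Fix a recursively enumerable, non-recursive set $S$ of positive integers with $1\in S$. Let $\psi$ be equal to $1$ on $S$ and undefined elsewhere. We encode the corresponding $\Phi$ by a functional equation with roots of unity, as Berg and Meinardus \cite{BM} did for the $3n+1$ problem. Let $\omega$ be a primitive root of unity of order $2m$.

\stm{Lemma 5.1.} There are non-zero $\lambda_1,\dots,\lambda_N\in\Z[\omega]$, non-constant $c_1,\dots,c_N\in\Z[\omega][s]$, and a computable sequence $d_k\in\Z[s]$, such that the equation
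\begin{equation}
\sum_{j=1}^N\lambda_jP(c_j^2)=d_k
\end{equation}
has a solution $P\in\Z[X]$ if $k\in S$, and has no solution $P\in\Q[X]$ if $k\notin S$.

\stm{Proof.} The numbers $e_i=ma_i=\Phi(i+m)-\Phi(i)$ are positive integers. Take for (8) the equation
$$mP(s^{2m})-\sum_{i,l=0}^{m-1}\omega^{-2il}P(\omega^{2l}s^{2e_i})=m\,(s^{2m\cdot2^k}-s^{4m}).$$
For $P=X^n$, the left-hand side is $m(s^{2mn}-s^{2m\Phi(n)})$. If $k\in S$, there is a trajectory $2^k=n_0,n_1,\dots,n_r=2$ of $\Phi$, and $P=X^{n_0}+\dots+X^{n_{r-1}}$ is a solution.

Let $\Omega$ be the set of those $n\ge1$ whose trajectory contains $2$. Since $1\in S$, the number $2$ is periodic. So $n\in\Omega$ if and only if $\Phi(n)\in\Omega$. Add up the coefficients of $s^{2mn}$ over all $n\in\Omega$. On the left-hand side we get $0$ for every $P$. If $k\notin S$, on the right-hand side we get $-m$. $\Box$
\medskip

Now we define the ring. Put $B_0=\Lambda[\omega,1/N!][s]$, $B=B_0[t]$, and
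$$R=\{r\in B:\ r(1)=\dots=r(N),\quad r'(1)+\dots+r'(N)=0\}.$$
Here values and derivatives are taken with respect to $t$. This is a subring containing $B_0+\delta B$, where $\delta=\prod_{j=1}^N(t-j)^2$. Since $B$ is finite over $B_0[\delta]$, the ring $R$ is an affine domain. It has the same field of fractions $K$ as $B$. By Hermite interpolation, choose $b,c,\beta\in B$ such that
$$b(j)=\beta(j)=0,\qquad b'(j)=\lambda_j,\qquad c(j)=c_j\quad(1\le j\le N),\qquad\sum_j\beta'(j)=1.$$
We write $x,y,z$ for $x_1,x_2,x_3$, and put
$$f=z^2+\delta\,(x^2+y^2+cxy+bxz)+\delta^2xyz,\qquad f_k=f(x-2d_k\beta z,\,y,\,z).$$
All these polynomials have coefficients in $R$.

In the rest of this section, we regard triples of polynomials as maps, and compose them as maps. Since $f$ is quadratic in each variable, it is preserved by three involutions, each of which changes just one variable:
$$x\to-x-cy-bz-\delta yz,\qquad y\to-y-cx-\delta xz,\qquad z\to-z-\delta bx-\delta^2xy.$$
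Let $\Gamma$ be the group they generate. The next lemma is a form of Markov's descent; for the corresponding result on cubic surfaces, see \cite{EH}.

\stm{Lemma 5.2.} If $p,q,r\in K[x_1,\dots,x_n]$ are algebraically independent and $f(p,q,r)=f(x,y,z)$, then $(p,q,r)\in\Gamma$.

\stm{Proof.} Over $\overline K$, put $X=\delta^{3/2}x$, $Y=\delta^{3/2}y+\delta^{1/2}b$, $Z=\delta z+c$. Up to an additive constant, $\delta^2f$ becomes
$$M=X^2+Y^2+Z^2+XYZ-A_1X-A_2Y-A_3Z,$$
where $A_1=\delta^{1/2}bc$, $A_2=2\delta^{1/2}b$, $A_3=2c$. The $A_i^2$ are non-zero and distinct: we have $c^2\ne4$, and $A_1^2,A_2^2$ vanish at $t=1$, whereas $A_3^2$ does not. The third involution becomes $Z\to-Z-XY+A_3$, and similarly for the other two.

So suppose $M(p,q,r)=M(X,Y,Z)$, with, say, $1\le\deg p\le\deg q\le\deg r$ and $\deg r\ge2$. If $\deg q=\deg r$, then $pqr$ has larger degree than all other terms of this identity, which is impossible. Hence $\deg q<\deg r$. For $\tilde r=-r-pq+A_3$, we have
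$$r\tilde r=p^2+q^2-A_1p-A_2q-M(X,Y,Z).$$
The degree of the right-hand side is at most $\max(2\deg q,3)<2\deg r$, so $\deg\tilde r<\deg r$. Thus one of the involutions lowers the sum of the degrees, and the new triple satisfies the same hypotheses.

Eventually, $p,q,r$ all have degree $1$. The cubic terms then show that their linear parts are multiples of $X,Y,Z$ in some order. The quadratic terms show that the multipliers are $\pm1$ and that there are no constant terms. Since the $A_i^2$ are non-zero and distinct, the linear terms give $(p,q,r)=(X,Y,Z)$. $\Box$

\stm{Proof of Theorem 1.4.} Let $\tau_k=(x+2d_k\beta z,\,y,\,z)$. Then $f_k\circ\tau_k=f$, which gives (a). To prove (b), we show that $f_k$ is equivalent to $f$ in $R[x_1,\dots,x_n]$ if and only if $k\in S$.

Modulo $\delta B$, the three involutions are linear, with matrices
$$S_1=\begin{pmatrix}-1&-c&-b\\0&1&0\\0&0&1\end{pmatrix},\quad
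S_2=\begin{pmatrix}1&0&0\\-c&-1&0\\0&0&1\end{pmatrix},\quad
S_3=\begin{pmatrix}1&0&0\\0&1&0\\0&0&-1\end{pmatrix}.$$
By induction, any product of these has last row $(0,0,\pm1)$ and first row $(P_1(c^2),\,cP_2(c^2),\,bP(c^2))$, where $P_1,P_2,P\in\Z[X]$.

Suppose an $R$-automorphism takes $f_k$ to $f$. By Lemma 5.2, the images of $x,y,z$ form a triple $\tau_k\circ\gamma$ with $\gamma\in\Gamma$. The coefficient of $z$ in its first component belongs to $R$, and is congruent to $bP(c^2)\pm2d_k\beta$ modulo $\delta$. Adding its derivatives at $t=1,\dots,N$, we get
$$\sum_j\lambda_jP(c_j^2)\pm2d_k=0.$$
Thus (8) has a solution in $\Q[X]$, and $k\in S$.

Conversely, let $k\in S$, and let $P\in\Z[X]$ be a solution of (8). For $v=(v_1,v_2)\in\Z[c]^2$, put $T_v=(x-2bv_1z,\ y-2bv_2z,\ z)$. Those $v$ for which $T_v$ lies in the group generated by $S_1,S_2,S_3$ form an additive group $\mathcal V$. It contains $(1,0)$, because $(S_1S_3)^2=T_{(1,0)}$. Conjugation by $S_1$ and $S_2$ shows that $\mathcal V$ is invariant under their upper left $2\times2$ blocks $\bar S_1$ and $\bar S_2$. The operator $(1-\bar S_1)(1-\bar S_2)$ takes $(v_1,0)$ to $(c^2v_1,0)$. Hence $(P(c^2),0)\in\mathcal V$, and there is $\gamma\in\Gamma$ such that
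$$\tau_k\circ\gamma\equiv(x+\varepsilon z,\,y,\,z)\pmod{\delta},\qquad\varepsilon=2d_k\beta-2bP(c^2).$$
We have $\varepsilon(j)=0$ for all $j$, and $\sum_j\varepsilon'(j)=0$ by (8). So $\varepsilon\in R$. The inverse of $\tau_k\circ\gamma$ has coefficients in $B$ and is congruent to $(x-\varepsilon z,y,z)$. Since $\delta B\subseteq R$, both maps have coefficients in $R$. Thus $\tau_k\circ\gamma$, extended identically on $x_4,\dots,x_n$, gives an $R$-automorphism taking $f_k$ to $f$. $\Box$

\begin{thebibliography}{99}\small

\bibitem{AL} W. Adams and P. Loustaunau, {\it An introduction to Gr\"obner bases}, Amer. Math. Soc., 1994.

\bibitem{APZ} V. Alexandru, N. Popescu and A. Zaharescu, {\it A theorem of characterization of residual transcendental extensions of a valuation}, J. Math. Kyoto Univ. {\bf 28} (1988), 579--592.

\bibitem{BCR} G. Baumslag, F. Cannonito and D. Robinson, {\it The algorithmic theory of finitely generated metabelian groups}, Trans. Amer. Math. Soc. {\bf 344} (1994), 629--648.

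\bibitem{BM} L. Berg and G. Meinardus, {\it Functional equations connected with the Collatz problem}, Results Math. {\bf 25} (1994), 1--12.

\bibitem{BE} J. Berson and A. van den Essen, {\it An algorithm to find a coordinate's mate}, J. Symbolic Comput. {\bf 36} (2003), 835--843.

\bibitem{BHM} R. van Bommel, D. Holmes and J. S. M\"uller, {\it Explicit arithmetic intersection theory and computation of N\'eron--Tate heights}, Math. Comp. {\bf 89} (2020), 395--410.

\bibitem{C} J. H. Conway, {\it Unpredictable iterations}, Proc. Number Theory Conf., Univ. of Colorado, Boulder, 1972, 49--52.

\bibitem{DY} V. Drensky and J.-T. Yu, {\it Tame and wild coordinates of $K[z][x,y]$}, Trans. Amer. Math. Soc. {\bf 353} (2001), 519--537.

\bibitem{E} E. Edo, {\it Coordinates of $R[x,y]$: constructions and classifications}, arXiv:1206.5876.

\bibitem{EH} M. H. \`El'-Huti, {\it Cubic surfaces of Markov type}, Mat. Sb. {\bf 93} (1974), 331--346.

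\bibitem{EG} J.-H. Evertse and K. Gy\H{o}ry, {\it Effective results for unit equations over finitely generated domains}, arXiv:1107.5756.

\bibitem{FM} S. Friedland and J. Milnor, {\it Dynamical properties of plane polynomial automorphisms}, Ergodic Theory Dynam. Systems {\bf 9} (1989), 67--99.

\bibitem{GTZ} P. Gianni, B. Trager and G. Zacharias, {\it Gr\"obner bases and primary decomposition of polynomial ideals}, J. Symbolic Comput. {\bf 6} (1988), 149--167.

\bibitem{G} A. Grothendieck, {\it Technique de descente et th\'eor\`emes d'existence en g\'eom\'etrie alg\'ebrique. I}, S\'eminaire Bourbaki, Exp. 190 (1959).

\bibitem{GS} F. Grunewald and D. Segal, {\it Some general algorithms. I: Arithmetic groups}, Ann. of Math. {\bf 112} (1980), 531--583.

\bibitem{dJ} T. de Jong, {\it An algorithm for computing the integral closure}, J. Symbolic Comput. {\bf 26} (1998), 273--277.

\bibitem{KW} M. Kreuzer and F. Walsh, {\it Computing the unit group of a commutative finite $\Z$-algebra}, arXiv:2405.07002.

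\bibitem{La} J. C. Lagarias, {\it The $3x+1$ problem and its generalizations}, Amer. Math. Monthly {\bf 92} (1985), 3--23.

\bibitem{Le} H. W. Lenstra, Jr., {\it Algorithms in algebraic number theory}, Bull. Amer. Math. Soc. {\bf 26} (1992), 211--244.

\bibitem{MSY} L. Makar-Limanov, V. Shpilrain and J.-T. Yu, {\it Equivalence of polynomials under automorphisms of $K[x,y]$}, J. Pure Appl. Algebra {\bf 209} (2007), 71--78.

\bibitem{NW} W. Neumann and P. Wightwick, {\it Algorithms for polynomials in two variables}, arXiv:math/9911104.

\bibitem{N} G. A. Noskov, {\it Conjugacy problem in metabelian groups}, Math. Notes {\bf 31} (1982), 252--258.

\bibitem{R} R. Rentschler, {\it Op\'erations du groupe additif sur le plan affine}, C. R. Acad. Sci. Paris {\bf 267} (1968), 384--387.

\bibitem{SU} I. Shestakov and U. Umirbaev, {\it The tame and the wild automorphisms of polynomial rings in three variables}, J. Amer. Math. Soc. {\bf 17} (2004), 197--227.

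\bibitem{SY} V. Shpilrain and J.-T. Yu, {\it Embeddings of curves in the plane}, J. Algebra {\bf 217} (1999), 668--678.

\bibitem{W} P. Wightwick, {\it Equivalence of polynomials under automorphisms of ${\bf C}^2$}, J. Pure Appl. Algebra {\bf 157} (2001), 341--367.

\end{thebibliography}

\end{document}
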